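\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dKR}{d_{\mathrm{KR}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Gravitational collapse in the\\ microcanonical ensemble of hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider $N$ classical hard spheres of diameter $a$ in a fixed container in
$\R^3$. They attract each other by Newton's law and are distributed
microcanonically on the exact energy surface. We determine the large $N$
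behavior in all regimes of $a=a_N$ below close packing. If $Na^3\to\eta>0$, the
entropy per particle is given by a variational principle, and the ensemble
concentrates on its maximizers, which are in hydrostatic equilibrium. For every
sufficiently small $\eta$ there is a first-order phase transition, at which the
temperature is a discontinuous function of the energy. As $\eta\to0$, the
transition energy is asymptotic to an explicit multiple of
$\eta^{-1/3}|\ln\eta|^{-5/3}$, and the ratio of the two temperatures tends to
$3.08\ldots$. If $Na^3\to0$ subexponentially at fixed energy per particle, then
about $5N/(2|\ln Na^3|)$ spheres form a close-packed ball inside a hot uniform
halo. For exponentially small $a$ the core is a finite cluster, and the
threshold below which it is a single binary is $a^{1/N}=3^{-1/2}$. No assumption
is made on the equation of state of hard spheres.
\end{abstract}

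\section{Introduction}

Gravitating point masses in a box have no microcanonical equilibrium. For
$N\geq3$ their energy surface has infinite measure \cite{Pad90}, and in the
continuum approximation the entropy is unbounded at fixed mass and energy
\cite{Ant62,LBW68}. The standard classical remedy, which goes back to Aronson
and Hansen \cite{AH72}, is to give the particles a hard core. Calculations with
approximate equations of state \cite{AH72,Pad90,SKS95,Cha02}, reviewed in
\cite{Cha06}, have led to three predictions for the isolated system.
\begin{enumerate}
\item[(i)] At fixed packing fraction and large $N$, the system is described by
hydrostatics with the hard-sphere pressure. A microcanonical argument for this,
at a physical level of rigor, is given in \cite{CADR14}.
\item[(ii)] At small packing fraction there is a first-order transition between
a gas and a condensed phase, with a jump of the temperature.
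\item[(iii)] The condensed phase consists of a dense core and a hot halo. As the
spheres shrink, the core holds a vanishing fraction of the mass and almost all
of the binding energy.
\end{enumerate}

The rigorous literature concerns neighboring models. For gravitating fermions
the thermodynamic functions were derived in \cite{HNT72}, and a transition at
prescribed temperature was proved in \cite{Mes81}. For classical particles at
prescribed temperature, collapse is treated in \cite{Kie89}, and hard spheres
with a long-range attraction in \cite{KP95,KP10}. Kiessling \cite{Kie09}
obtained the continuum limit on the exact energy surface for potentials that are
independent of $N$, bounded below and locally square integrable. These
hypotheses exclude both the hard core and the Newtonian singularity. To our
knowledge, none of (i)--(iii) has been proved for the isolated classical system.

We prove all three statements, and we follow the core as $a$ decreases until
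only a binary is left. The difficulty in (ii) and (iii) is that the core is
extremely dense, while the equation of state of dense hard spheres is unknown.
We avoid it by estimating phase volumes directly at finite $N$, uniformly in
$a$. The only property of dense packings that enters the answer is the Kepler
density.

Two devices are taken from earlier work. As in \cite{Kie09}, we integrate out
the momenta, so that the energy constraint becomes a logarithmic term in a
functional of the spatial density. For (i) we use the cell decomposition of
Lebowitz, Penrose and Gates \cite{LP66,GP69}.

Section 2 defines the ensemble. Section 3 describes a two-phase model that
predicts the constants. The theorems are stated in section 4 and proved in
section 5. Section 6 draws two consequences and section 7 lists open questions.
The appendix treats the binding energy of clusters.

\section{The ensemble at finite $N$}

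Let $\Lambda\subset\R^3$ be a bounded open set of volume $1$ whose boundary has
Lebesgue measure zero. The centers of the spheres range over
\[
\cD_N=\{q\in\Lambda^N:\ |q_i-q_j|\geq a\ \text{ for } i\neq j\},\qquad a=a_N .
\]
The packing fraction is $\pi\eta_N/6$, where $\eta_N=Na^3$. In suitable units
the Hamiltonian is
\[
H_N=\sum_{i}\tfrac12|p_i|^2-NW_N(q),\qquad
W_N(q)=\frac1{N^2}\sum_{i<j}\frac1{|q_i-q_j|}.
\]
All probabilities below refer to the normalization of the measure
$\delta(N\ve-H_N)\,\dd p\,\dd q$ on $\R^{3N}\times\cD_N$. The entropy $S_N$ is
the logarithm of $1/N!$ times the total mass of this measure. We have
\[
\int_{\R^{3N}}\delta(K-\tfrac12|p|^2)\,\dd p
=\frac{(2\pi)^{3N/2}}{\Gamma(3N/2)}\,K_+^{3N/2-1}.
\]
Hence the positions have the density $Q_N^{-1}(\ve+W_N)_+^{3N/2-1}$ on $\cD_N$,
where
\begin{equation}\label{Q}
Q_N=\int_{\cD_N}(\ve+W_N)_+^{3N/2-1}\,\dd q ,
\end{equation}
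and Stirling's formula gives
\[
S_N=-N\ln N+N\Big(1+\tfrac32\ln\tfrac{4\pi e}{3}\Big)+\ln Q_N+O(\ln N).
\]
So the entropy is determined by $Q_N$. The observables we study are the
empirical measure and the kinetic temperature,
\[
\mu_N=\frac1N\sum_i\delta_{q_i},\qquad
\Theta_N=\frac1{3N}\sum_i|p_i|^2=\tfrac23(\ve+W_N).
\]
The Kantorovich--Rubinstein distance $\dKR$ metrizes weak convergence on the
compact space $\cP(\overline\Lambda)$ of probability measures.

A set is called \emph{$r$-separated} if its points have mutual distances at
least $r$. We put
\[
b_n=\sup\Big\{\sum_{i<j}\frac1{|y_i-y_j|}:\ y_1,\dots,y_n\in\R^3
\text{ are $1$-separated}\Big\},
\]
so that $b_0=b_1=0$, $b_2=1$, $b_3=3$ and $b_n\leq\binom n2$. We show in the
appendix that
\[
b_n\sim b\,n^{5/3},\qquad b=\tfrac35\big(4\pi\sqrt2/3\big)^{1/3}.
\]

\section{Heuristics: a core and a halo}

The following two-phase model is of the kind used by Thirring \cite{Thi70} and
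Chavanis \cite{Cha02}. For small $\eta$ define
\begin{equation}\label{scales}
L=\ln(1/\eta),\qquad w=b\,\eta^{-1/3}L^{-5/3}.
\end{equation}
Suppose that $n=xN/L$ spheres form a close-packed ball and the others fill
$\Lambda$. Then $W_N\approx w\,x^{5/3}$. Each sphere in the core costs a factor
of order $\eta$ in phase volume, and $\eta^n=e^{-xN}$. At the energy $\ve=\xi w$,
such configurations therefore contribute about $w^{3N/2}e^{NF_\xi(x)}$ to
\eqref{Q}, where
\[
F_\xi(x)=\tfrac32\ln\big(\xi+x^{5/3}\big)_+-x,\qquad x\geq0 .
\]
This suggests that the core size is found by maximizing $F_\xi$.

The rest of this section is exact, and we use it below. Where $F_\xi$ is finite,
\[
F_\xi'(x)=\frac{E(x)-\xi}{\xi+x^{5/3}},\qquad E(x)=\tfrac52x^{2/3}-x^{5/3}.
\]
The function $E$ increases from $0$ to $\frac32$ on $[0,1]$ and then decreases
to $-\infty$. For $\xi<\frac32$ let $x_+(\xi)>1$ be the larger solution of
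$E(x)=\xi$. The local maxima of $F_\xi$ are $x_+(\xi)$, when $\xi<\frac32$, and
$0$, when $\xi>0$. On $(0,\frac32)$ the difference $F_\xi(x_+)-F_\xi(0)$ has the
$\xi$-derivative $\frac32[(\xi+x_+^{5/3})^{-1}-\xi^{-1}]<0$. It tends to
$+\infty$ at the left end and is negative near the right end. So it has exactly
one zero $\xi_*$. With $x_*=x_+(\xi_*)$ one finds
\[
1-\tfrac25x_*=e^{-2x_*/3},\qquad x_*\approx1.689,\qquad
\xi_*=E(x_*)\approx1.150 .
\]
For $\xi\neq\xi_*$ the maximizer $x(\xi)$ of $F_\xi$ is unique. It equals
$x_+(\xi)$ for $\xi<\xi_*$ and $0$ for $\xi>\xi_*$. We write
\begin{equation}\label{tau}
\psi(\xi)=\max_{x\geq0}F_\xi(x),\qquad
\tau(\xi)=\tfrac23\big(\xi+x(\xi)^{5/3}\big)=
\begin{cases}\frac53x_+(\xi)^{2/3},&\xi<\xi_*,\\[2pt]
\frac23\xi,&\xi>\xi_*.\end{cases}
\end{equation}
The reduced temperature $\tau$ is strictly decreasing on $(-\infty,\xi_*)$, and
$\tau(\xi_*-)/\tau(\xi_*+)=e^{2x_*/3}\approx3.084$.

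\section{The large $N$ limits of the ensemble}

For a function $f\geq0$ on $\R^3$ let
$\cW(f)=\frac12\iint f(y)f(z)|y-z|^{-1}\,\dd y\,\dd z$. We use three known
results.

\medskip\noindent
\textbf{(K)} \emph{The Kepler conjecture} \cite{Hal05}. If $\nu(\ell)$ is the
largest size of a $1$-separated subset of a closed cube of side $\ell$, then
$\nu(\ell)/\ell^3\to\sqrt2$ as $\ell\to\infty$.

\medskip\noindent
\textbf{(T)} \emph{The thermodynamic limit for hard spheres}
\cite[Ch.~3]{Rue69}, with the close-packing density given by (K). Let
$Z(\ell,n)$ be $1/n!$ times the volume of the $1$-separated $n$-tuples in a cube
of side $\ell$. There is a concave, upper semicontinuous function
$g:[0,\infty)\to[-\infty,1]$ with $g(0)=0$, finite and continuous on
$[0,\sqrt2)$ and equal to $-\infty$ beyond $\sqrt2$, with the following
property. If $\ell\to\infty$ and $n/\ell^3\to x$, then
$\limsup\ell^{-3}\ln Z(\ell,n)\leq g(x)$. If $x<\sqrt2$, the limit exists and
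equals $g(x)$.

\medskip\noindent
\textbf{(R)} \emph{Stability in Riesz's inequality} \cite{FL21}. There is $c>0$
such that, if $0\leq f\leq1$, $\int f=M\in(0,\infty)$ and $B$ is a ball of
volume $M$, then
\[
\cW(f)\leq\tfrac35\big(\tfrac{4\pi}3\big)^{1/3}M^{5/3}
-cM^{-1/3}\inf_{y\in\R^3}\|f-1_{B+y}\|_1^2 .
\]

We begin with a fixed packing fraction. For $0<\eta<\sqrt2$ let $\cA$ be the set
of probability densities $\rho$ on $\Lambda$ with $\eta\rho\leq\sqrt2$. Define
\begin{align*}
\cR(\rho)&=\ln\eta-1+\frac1\eta\int_\Lambda g(\eta\rho),&
\theta(\rho)&=\tfrac23\big(\ve+\cW(\rho)\big),\\
\cS_\ve(\rho)&=\cR(\rho)+\tfrac32\ln\big(\ve+\cW(\rho)\big)_+,&
\ve_g&=-\sup_{\cA}\cW .
\end{align*}

\begin{theorem}\label{T1}
Let $\eta_N\to\eta\in(0,\sqrt2)$ and $\ve>\ve_g$.
\begin{enumerate}
\item[(a)] $\cS_\ve$ attains a finite maximum $\sigma_\eta(\ve)$ on $\cA$, and
$N^{-1}\ln Q_N\to\sigma_\eta(\ve)$.
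\item[(b)] For each $\delta>0$, outside an event of exponentially small
probability there is a maximizer $\rho$ with
$\dKR(\mu_N,\rho)+|\Theta_N-\theta(\rho)|<\delta$.
\item[(c)] Let $\rho$ be a maximizer, $\theta=\theta(\rho)$ and
$U=|\cdot|^{-1}*\rho$. There is a constant $\alpha$ such that, for almost every
$y\in\Lambda$, the maximum in
\[
\Pi(y)=\frac\theta\eta\,\max_{x\geq0}
\Big[g(x)+\Big(\alpha+\frac{U(y)}\theta\Big)x\Big]
\]
is attained at $x=\eta\rho(y)$. The local hard-sphere pressure $\Pi$ satisfies
$\nabla\Pi=\rho\nabla U$ almost everywhere in $\Lambda$.
\item[(d)] $\sigma_\eta$ has one-sided derivatives. The temperatures
$\theta_-(\ve)=1/\sigma_\eta'(\ve-)$ and $\theta_+(\ve)=1/\sigma_\eta'(\ve+)$
are the largest and the smallest value of $\theta(\rho)$ among the maximizers.
\end{enumerate}
\end{theorem}

Next we let the packing fraction vanish. Here $L_N$ and $w_N$ are given by
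\eqref{scales} with $\eta=\eta_N$.

\begin{theorem}\label{T2}
Suppose that $L_N\to\infty$ and $L_N/N\to0$, and let the energy satisfy
$\ve_N/w_N\to\xi\in\R$. Then
\[
N^{-1}\ln Q_N-\tfrac32\ln w_N\to\psi(\xi).
\]
If $\xi\neq\xi_*$, then in probability $\Theta_N/w_N\to\tau(\xi)$ and $\mu_N$
tends to the uniform distribution on $\Lambda$. If $\xi<\xi_*$, put
$n=x_+(\xi)N/L_N$. Then for each $\delta>0$, with probability tending to one,
some ball of volume $(1+\delta)na^3/\sqrt2$ contains at least $(1-\delta)n$
centers.
\end{theorem}

A fixed energy $\ve$, of either sign, corresponds to $\xi=0$ and $x_+=5/2$. So
the dilute gas has a core at every fixed energy, however large. Since the
sequences in Theorem \ref{T2} are arbitrary, its conclusions also hold when
first $N\to\infty$ and then $\eta\to0$.

The jump of $\tau$ could still be an effect of the limit $\eta\to0$. The next
theorem shows that the temperature already jumps at positive packing fraction.

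\begin{theorem}\label{T3}
There is $\eta_0>0$ such that for every $\eta\in(0,\eta_0)$ the entropy
$\sigma_\eta$ is not differentiable at some energy $\ve_*=\ve_*(\eta)$. As
$\eta\to0$,
\[
\ve_*\sim\xi_*\,b\,\eta^{-1/3}|\ln\eta|^{-5/3},\qquad
\frac{\theta_-(\ve_*)}{\theta_+(\ve_*)}\to e^{2x_*/3}.
\]
Moreover $\theta_\pm(\xi w)/w\to\tau(\xi)$, locally uniformly in $\xi\neq\xi_*$.
\end{theorem}

It remains to treat exponentially small spheres. For $0<\lambda<\infty$ let
$\mathcal N_\lambda$ be the finite set of integers $n\geq2$ that maximize
$\frac32\ln b_n-\lambda n$, and let $\mathcal N_\infty=\{2\}$.

\begin{theorem}\label{T4}
Fix $\ve\in\R$ and suppose that
$\lambda_N:=3N^{-1}\ln(1/a_N)\to\lambda\in(0,\infty]$. For each $\delta>0$ the
following holds with probability tending to one. For some
$n\in\mathcal N_\lambda$ there is a set of $n$ spheres such that the sum of
$a/|q_i-q_j|$ over the pairs in this set exceeds $b_n-\delta$, while the sum
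over all other pairs is at most $1/N$.
\end{theorem}

We have $b_n\leq\binom n2\leq3^{n-2}$, with equality for $n=2,3$. Hence the core
is a binary if $\lambda>\frac32\ln3$, that is, if $\lim a_N^{1/N}<3^{-1/2}$, and
it has at least three spheres if $\lambda<\frac32\ln3$. Every sequence $a_N$
with $\limsup\eta_N<\sqrt2$ has a subsequence in one of the regimes of Theorems
\ref{T1}, \ref{T2} and \ref{T4}.

\section{Proofs}

A ball of radius $t$ contains at most $(1+2t/r)^3$ points of an $r$-separated
set. So if $t_1\leq t_2\leq\cdots$ are the distances from any point of $\R^3$ to
the points of such a set, then $t_k\geq rk^{1/3}/10$ for $k\geq2$. Consequently
\begin{equation}\label{count}
\sum_{k=2}^n\frac1{t_k}\leq\frac{15\,n^{2/3}}r,\qquad
\sum_{k=2}^n\frac1{t_k^2}\leq\frac{300\,n^{1/3}}{r^2}.
\end{equation}
Throughout, $\Vol\{\cdots\}$ is the Lebesgue measure of the indicated subset of
$\cD_N$.

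\subsection{Proof of Theorem \ref{T1}}

We first show that the hard core makes the Newtonian energy continuous.

\begin{lemma}\label{Lcont}
The set $\cA$ is compact in $\cP(\overline\Lambda)$, $\cW$ is continuous on
$\cA$, and $\cR$ is upper semicontinuous on $\cA$. If $\mu_N\to\rho$ along a
sequence of configurations in $\cD_N$ with $N\to\infty$, then $\rho\in\cA$ and
$W_N\to\cW(\rho)$.
\end{lemma}

\begin{proof}
On $\cA$ the topology agrees with the weak topology of $L^2(\Lambda)$, in which
$\cA$ is compact. By Fatou's lemma $\cR$ is upper semicontinuous in norm. Being
concave, it is weakly upper semicontinuous.

By (K), a limit of $\mu_N$ gives mass at most $\sqrt2|C|/\eta$ to each open cube
$C$. Since $|\partial\Lambda|=0$, it belongs to $\cA$. Let $\cW_\delta$ be
defined like $\cW$ with the kernel $\min(|y-z|^{-1},\delta^{-1})$. It is
continuous on $\cP(\overline\Lambda)$, and
$|\cW-\cW_\delta|\leq C\delta^2/\eta$ on $\cA$. A center has at most
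$(10\delta/a)^3$ others within distance $\delta$, so \eqref{count} gives
\[
|W_N-\cW_\delta(\mu_N)|\leq C\delta^2/\eta_N+1/(N\delta)\quad\text{on }\cD_N .
\]
The claims about $\cW$ follow by letting $\delta\to0$.
\end{proof}

We set $\cR=\cS_\ve=-\infty$ on $\cP(\overline\Lambda)\setminus\cA$.

\begin{proposition}\label{Pvol}
For $\rho\in\cP(\overline\Lambda)$ let
$v_N(\delta)=N^{-1}\ln\Vol\{\dKR(\mu_N,\rho)<\delta\}$. Then
\[
\lim_{\delta\to0}\limsup_{N\to\infty}v_N(\delta)
=\lim_{\delta\to0}\liminf_{N\to\infty}v_N(\delta)=\cR(\rho).
\]
\end{proposition}

\begin{proof}
If $\rho\notin\cA$, then by Lemma \ref{Lcont} the set is empty for small
$\delta$ and large $N$. So let $\rho\in\cA$, and tile $\R^3$ by cubes $C$ of
side $h$. Note that $N^{-1}\ln(N!\,a^{3N})\to\ln\eta-1$.

For the upper bound, fix the numbers $n_C$ of centers in the cubes that meet
$\Lambda$. There are polynomially many choices. If we ignore the wall and the
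exclusion between different cubes, each choice has volume at most
\[
N!\,a^{3N}\prod_CZ(h/a,n_C).
\]
As $N\to\infty$ and $\delta\to0$, the admissible ratios $n_C/N$ tend to
$\int_C\rho$. By (T), the upper limit is therefore at most
$\ln\eta-1+\eta^{-1}\int g(\eta\rho_h)$, where $\rho_h$ is the average of $\rho$
over each cube. As $h\to0$ we have $\rho_h\to\rho$ almost everywhere, with
uniformly bounded supports. Since $g\leq1$ is upper semicontinuous and $g(0)=0$,
Fatou's lemma gives the bound $\cR(\rho)$.

For the lower bound assume $\cR(\rho)>-\infty$ and put
$\rho^t=(1-t)\rho+t1_\Lambda$. By concavity
$\liminf_{t\to0}\cR(\rho^t)\geq\cR(\rho)$. Also
$\eta\rho^t\leq\sqrt2-t(\sqrt2-\eta)$. Average $\rho^t$ over each cube contained
in $\Lambda$, set it to zero elsewhere, and normalize. Call the result
$\tilde\rho$. As $h\to0$, it tends to $\rho^t$ almost everywhere, and
$\eta\tilde\rho$ stays in a compact subset of $[0,\sqrt2)$. Hence
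$\cR(\tilde\rho)\to\cR(\rho^t)$.

Choose integers $n_C$ with sum $N$ and $n_C/N\to\int_C\tilde\rho$, and put $n_C$
centers in the cube of side $h-a$ concentric with $C$. Spheres in different
cubes cannot overlap. These configurations have volume
$N!\,a^{3N}\prod_CZ(h/a-1,n_C)$, which is $\exp(N\cR(\tilde\rho)+o(N))$ by (T).
They satisfy $\dKR(\mu_N,\tilde\rho)\leq\sqrt3h+o(1)$. Now let $h\to0$ and then
$t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(a), (b). By Lemma \ref{Lcont}, $\cS_\ve$ is upper semicontinuous and attains
its maximum. If $\rho$ maximizes $\cW$, then $\cS_\ve(\rho^t)$ is finite for
small $t>0$, so the maximum is finite. Proposition \ref{Pvol} and Lemma
\ref{Lcont}, applied at a maximizer, give
$\liminf N^{-1}\ln Q_N\geq\sigma_\eta(\ve)$. Applied to a finite cover of a
closed set $K\subset\cP(\overline\Lambda)$ by small balls, they give
\[
\limsup_{N\to\infty}\frac1N\ln\int_{\{\mu_N\in K\}}(\ve+W_N)_+^{3N/2-1}\,\dd q
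\leq\max_K\cS_\ve .
\]
This proves (a). If $K$ contains no maximizer, the right side is less than
$\sigma_\eta(\ve)$. With the last statement of Lemma \ref{Lcont}, this proves
(b).

(c). Let $J(f)=\int_\Lambda[\eta^{-1}g(\eta f)+fU/\theta]$. Compare $\rho$ with
$(1-t)\rho+tf$ for $f\in\cA$, use the concavity of $\cR$, and let $t\to0$. This
gives $J(f)\leq J(\rho)$. The function
$M\mapsto\sup\{J(f):f\geq0,\ \int f=M\}$ is concave and finite near $M=1$. Let
$-\alpha$ be the slope of a supporting line there. Then $\rho$ maximizes
$J(f)+\alpha\int f$ without a mass constraint, so it maximizes the integrand
almost everywhere. This is the first claim.

Since $\rho$ is bounded, $U$ is $C^1$ and $\Pi$ is locally Lipschitz. By the
first claim, for almost every $y$ the function $z\mapsto\Pi(z)-\rho(y)U(z)$ has
a minimum at $z=y$. Thus $\nabla\Pi=\rho\nabla U$ almost everywhere.

(d). The function
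\begin{equation}\label{G}
G(\ve)=e^{2\sigma_\eta(\ve)/3}
=\max_{\rho\in\cA}\,e^{2\cR(\rho)/3}\big(\ve+\cW(\rho)\big)
\end{equation}
is convex on $(\ve_g,\infty)$. A maximizer $\rho$ at $\ve$ gives a supporting
line of slope
\begin{equation}\label{slope}
e^{2\cR(\rho)/3}=\frac{2G(\ve)}{3\theta(\rho)} .
\end{equation}
Hence $\theta_+\leq\theta(\rho)\leq\theta_-$. Let $\ve_k\to\ve$ from one side.
Then the slopes of maximizers at $\ve_k$ tend to the one-sided derivative of
$G$. By Lemma \ref{Lcont} and the continuity of $G$, a subsequence of these
maximizers converges to a maximizer at $\ve$, and the temperatures converge as
well. So both bounds are attained.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

We drop the subscript $N$ from $\eta$, $L$ and $w$. The idea is to compare the
binding energy with the number of spheres that are unusually close to another
one.

Go through the labels in increasing order. Call a sphere \emph{attached} if its
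center is at distance less than $aL^2$ from that of an earlier free sphere, and
\emph{free} otherwise. The free centers are $aL^2$-separated. Let $m$ be the
number of attached spheres, and put
\[
X=(W_N/w)^{3/5},\qquad Y=mL/N .
\]
With $V=\sum_{i<j}a/|q_i-q_j|$, the definition of $w$ gives
$V=b\,(N/L)^{5/3}X^{5/3}$.

\begin{proposition}\label{Pdil}
Let $0<\delta<1/2$.
\begin{enumerate}
\item[(a)] If $L$ and $N/L$ exceed a constant that depends only on $\delta$,
then $X\leq(1+\delta)Y+\delta$ on $\cD_N$.
\item[(b)] For every bounded measurable $\varphi$ on $\Lambda$,
\[
\int_{\cD_N}\exp\Big((1-\delta)NY+\sum_i\varphi(q_i)\Big)\dd q
\leq\Big(\int_\Lambda e^{\varphi}+5L^6\eta^\delta e^{\sup\varphi}\Big)^N .
\]
\item[(c)] If $L\to\infty$ and $N/L\to\infty$, then
$\liminf N^{-1}\ln\Vol\{X\geq x\}\geq-x$ for every $x\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a). Let $V_{\rm att}\leq b_m$ be the part of $V$ that comes from pairs of
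attached spheres. Fix $i$ and sum $a/|q_i-q_j|$ over the free $j\neq i$. By
\eqref{count}, the sum is at most $15N^{2/3}L^{-2}$ if $i$ is free, and at most
$1+15N^{2/3}L^{-2}$ if $i$ is attached. Therefore
\begin{equation}\label{split}
X^{5/3}\leq\frac{V_{\rm att}+m}{b\,(N/L)^{5/3}}+\frac{15}{b\,L^{1/3}} .
\end{equation}
By Lemma \ref{Lball} in the appendix,
$b_m+m\leq(1+\delta)b\,m^{5/3}+C_\delta$ for all $m$. So
$X^{5/3}\leq(1+\delta)Y^{5/3}+\delta^{5/3}$ when $L$ and $N/L$ are large. This
implies (a).

(b). Fix the set of attached labels, and integrate over their positions first.
Each lies in the union of the balls of radius $aL^2$ around the free centers.
This union has volume at most $\frac{4\pi}3Na^3L^6\leq5\eta L^6$. Each attached
sphere also carries a weight of at most
$e^{(1-\delta)L+\sup\varphi}=\eta^{\delta-1}e^{\sup\varphi}$. Each free sphere
then contributes at most $\int_\Lambda e^\varphi$. Summing over the sets of
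labels with the binomial theorem gives (b).

(c). When spheres are inserted one after another, each has an available volume
of at least $1-5\eta$. This settles $x=0$.

Let $x'>x>0$ and $n=\lceil x'N/L\rceil$. By Lemma \ref{Lball} there are
$1$-separated points $y_1,\dots,y_n$ within $O(n^{1/3})$ of the origin with
binding energy $(b+o(1))n^{5/3}$. Fix $z\in\Lambda$ and $0<\kappa<1/2$. Put one
center in each of the balls
\begin{equation}\label{sites}
B\big(z+(1+2\kappa)ay_i,\ \kappa a\big),\qquad i=1,\dots,n .
\end{equation}
These balls eventually lie in $\Lambda$, because $an^{1/3}\to0$. The distance
between the centers in balls $i$ and $j$ lies between $a$ and
$(1+4\kappa)a|y_i-y_j|$. So $X\geq x$ if $\kappa$ is small and $N$ is large,
wherever the other spheres are inserted.

No ball \eqref{sites} can hold two centers, so different assignments of labels
give disjoint sets. Since $n\leq N/2$ eventually,
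\[
\Vol\{X\geq x\}\geq\frac{N!}{(N-n)!}\Big(\frac{4\pi}3\kappa^3a^3\Big)^n(1-5\eta)^N
\geq(\kappa^3\eta)^n(1-5\eta)^N=e^{-N(x'+o(1))}.
\]
Now let $x'\downarrow x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $\xi_N=\ve_N/w$ and, for $A\subset\cD_N$,
\[
I_N(A)=\frac1N\ln\int_A\big(\xi_N+X^{5/3}\big)_+^{3N/2-1}\,\dd q .
\]
Since $\ln w=O(L)=o(N)$, we have
$N^{-1}\ln Q_N=\frac32\ln w+I_N(\cD_N)+o(1)$. Proposition \ref{Pdil}(c), applied
at a maximizer of $F_\xi$, gives $\liminf I_N(\cD_N)\geq\psi(\xi)$.

Let $\delta_N\to0$ so slowly that Proposition \ref{Pdil}(a) applies with
$\delta=\delta_N$ and that $L^6\eta^{\delta_N}\to0$. Part (b) with $\varphi=0$
gives
\[
I_N(A)\leq\sup_A\Big[\big(\tfrac32-\tfrac1N\big)\ln\big(\xi_N+X^{5/3}\big)_+
-(1-\delta_N)Y\Big]+o(1).
\]
By part (a), the bracket tends to $-\infty$ along any sequence of configurations
with $Y\to\infty$, and every finite limit point $(x,y)$ of $(X,Y)$ has
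$x\leq y$. So for every closed set $K\subset[0,\infty)^2$,
\begin{equation}\label{upper}
\limsup_{N\to\infty}I_N\big(\{(X,Y)\in K\}\big)
\leq\sup_{(x,y)\in K,\ x\leq y}\big[F_\xi(x)-(y-x)\big].
\end{equation}
The choice $K=[0,\infty)^2$ proves the formula for $Q_N$.

If $\xi\neq\xi_*$, the right side of \eqref{upper} is less than $\psi(\xi)$
unless $K$ contains the point $(x(\xi),x(\xi))$. Thus $X$ and $Y$ both tend to
$x(\xi)$ in probability. In particular
$\Theta_N/w=\frac23(\xi_N+X^{5/3})\to\tau(\xi)$.

Let $\varphi$ be continuous on $\overline\Lambda$ with
$\int_\Lambda\varphi=0$, and let $s,t>0$. If we use $t\varphi$ in Proposition
\ref{Pdil}(b), the same argument gives
\[
\limsup_{N\to\infty}I_N\Big(\Big\{\int\varphi\,\dd\mu_N\geq s\Big\}\Big)
\leq\psi(\xi)-ts+\ln\int_\Lambda e^{t\varphi}.
\]
For small $t$ this is less than $\psi(\xi)$. So $\mu_N$ tends to the uniform
distribution.

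Finally let $\xi<\xi_*$, so that $X$ and $Y$ have the same positive limit. Then
$m/n\to1$ in probability, and $n\to\infty$. From \eqref{split} and
$V_{\rm att}\leq b_m$ we get $V_{\rm att}/m^{5/3}\to b$ in probability. The last
statement of Lemma \ref{Lball}, applied to the attached centers divided by $a$,
gives the required ball.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

We show that the slope \eqref{slope} of the convex function $G$ has to cross an
interval in which no maximizer has its slope.

For small $\eta$ a ball of volume $\eta/\sqrt2$ fits into $\Lambda$, so
$\ve_g\leq-b\eta^{-1/3}$ and $\ve_g/w\to-\infty$. Hence Theorem \ref{T1} applies
at $\ve=\xi w$ for bounded $\xi$ and small $\eta$. For $\rho\in\cA$ put
$X(\rho)=(\cW(\rho)/w)^{3/5}$.

\begin{proposition}\label{Pgap}
Let $\eta_k\to0$ and $\xi_k\to\xi$, and let $w_k$ correspond to $\eta_k$. Let
$\rho_k$ be a maximizer for $\eta_k$ at the energy $\xi_kw_k$. Then $X(\rho_k)$
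is bounded, each of its limit points maximizes $F_\xi$, and
$\cR(\rho_k)+X(\rho_k)\to0$.
\end{proposition}

\begin{proof}
By Theorem \ref{T1} we can choose $N_k\geq k\ln(1/\eta_k)$ such that, for these
parameters, $N_k^{-1}\ln Q_{N_k}$ is within $1/k$ of
$\sigma_{\eta_k}(\xi_kw_k)$. Theorem \ref{T2} along this sequence gives
\begin{equation}\label{diag}
\cR(\rho_k)+\tfrac32\ln\big(\xi_k+X(\rho_k)^{5/3}\big)\to\psi(\xi).
\end{equation}

Fix $0<\delta<1/2$. Let $\eta$ be so small that $5L^6\eta^\delta\leq\delta$ and
that Proposition \ref{Pdil}(a) holds for all large $N$. Then parts (a) and (b)
of that proposition and Markov's inequality give
\[
N^{-1}\ln\Vol\{X\geq x\}\leq\delta-\frac{1-\delta}{1+\delta}(x-\delta)
\leq2\delta-(1-2\delta)x\qquad(x\geq0).
\]
Let $N\to\infty$ at fixed $\eta$. Proposition \ref{Pvol} and Lemma \ref{Lcont}
yield
\begin{equation}\label{RX}
\cR(\rho)\leq2\delta-(1-2\delta)X(\rho)\qquad\text{for all }\rho\in\cA .
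\end{equation}

By \eqref{diag} and \eqref{RX}, $X(\rho_k)$ is bounded. Since $\delta$ is
arbitrary, each limit point $x$ satisfies $F_\xi(x)\geq\psi(\xi)$. Along the
corresponding subsequence, \eqref{diag} then gives $\cR(\rho_k)\to-x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The last assertion follows from Proposition \ref{Pgap} and Theorem \ref{T1}(d).

Call a maximizer \emph{condensed} if $\cR\leq-1$ and \emph{gaseous} if
$\cR\geq-\frac12$. Every maximizer of any $F_\xi$ is either $0$ or at least
$x_*>1$. Let $\eta$ be small. By Proposition \ref{Pgap} and compactness, every
maximizer with $|\ve/w-\xi_*|\leq1$ is condensed or gaseous. All maximizers are
condensed at the lower end of this energy interval, and all are gaseous at the
upper end.

By \eqref{slope} and the convexity of $G$, the value of $\cR$ on maximizers is
nondecreasing in the energy. So there is an energy $\ve_*$ such that all
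maximizers are condensed below it and gaseous above it. Then
\[
G'(\ve_*-)\leq e^{-2/3}<e^{-1/3}\leq G'(\ve_*+),
\]
and $\sigma_\eta=\frac32\ln G$ is not differentiable at $\ve_*$.

By Theorem \ref{T1}(d) and \eqref{slope}, $\theta_-(\ve_*)$ belongs to a
condensed maximizer and $\theta_+(\ve_*)$ to a gaseous one. Let $\xi$ be a limit
point of $\ve_*/w$ as $\eta\to0$. By Proposition \ref{Pgap}, $F_\xi$ has two
maximizers, so $\xi=\xi_*$. The two values of $X$ tend to $x_*$ and $0$, and
therefore $\theta_\pm(\ve_*)/w\to\tau(\xi_*\pm)$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

As before let $V=aN^2W_N$. The density of the positions is proportional to
$(\tilde\ve+V)_+^{3N/2-1}$, where $\tilde\ve=aN^2\ve$ is exponentially small. By
the \emph{weight} of a set we mean the integral of this function over it.

Fix $n_0\in\mathcal N_\lambda$ and an optimal cluster $y_1=0,\dots,y_{n_0}$,
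which exists by Lemma \ref{Lglue}. Let $q_1=z$ range over a fixed closed ball in
$\Lambda$. Put $q_2,\dots,q_{n_0}$ in the balls \eqref{sites} with $\kappa=1/N$,
and insert the other spheres anywhere. This shows that the total weight is at
least
\begin{equation}\label{bench}
\exp\Big(N\big[\tfrac32\ln b_{n_0}-\lambda_N(n_0-1)-o(1)\big]\Big).
\end{equation}
If all distances exceed $a^{1/2}$, then
$\tilde\ve+V\leq2N^2a^{1/2}\leq a^{1/3}$ for large $N$. These configurations
have weight at most $a^{N/3}=\exp(-N^2\lambda_N/9)$, which is negligible
compared with \eqref{bench}.

In the other configurations the smallest distance lies in $[2^ja,2^{j+1}a)$ for
some $j\geq0$ with $2^j\leq a^{-1/2}$. Join two centers if their distance is
less than $2^jaN^3$. Suppose that this graph has $N-k$ components, where
$k\geq1$. Let $2^{-j}\beta$ be the part of $V$ that comes from pairs in the same
component. By Lemma \ref{Lglue}, $\beta\leq b_{k+1}$. The other pairs contribute
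at most $2^{-j}/N$ to $V$, and $|\tilde\ve|\leq2^{-j}/N$. Hence
\[
\tilde\ve+V\leq2^{-j}(\beta+2/N).
\]

The graph contains a forest with $k'=\min(k,\lfloor\sqrt N\rfloor)$ edges. There
are at most $N^{2k'}$ such forests. Integrating from the leaves, we see that
each occupies a volume of at most $(5\cdot8^ja^3N^9)^{k'}$. So for any
$\bar\beta\geq\frac12$, the configurations with given $j$ and $k$ and with
$\beta\leq\bar\beta$ have weight at most
\begin{equation}\label{class}
2^{-jN}\exp\Big(N\big[\tfrac32\ln\bar\beta-\lambda_Nk'+o(1)\big]\Big).
\end{equation}
Here $o(1)$ is uniform in $j$, $k$ and $\bar\beta$, and we used
$3N/2-1-3k'\geq N$.

First take $\bar\beta=b_{k+1}$, which is at most $(k'+1)^4$. Since $\lambda_N$
is bounded away from zero, there is $k_0$ such that, for $k\geq k_0$ and large
$N$, the bracket in \eqref{class} is at least $1$ below that in \eqref{bench}.
For each of the finitely many $k<k_0$ with $k+1\notin\mathcal N_\lambda$, it is
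below by a fixed positive amount. If $k+1\in\mathcal N_\lambda$, the two
brackets agree up to $o(1)$. In that case the terms with $j\geq1$ are
negligible, and so is the term with $j=0$ and $\bar\beta=b_{k+1}-\delta$, where
we may assume $\delta<\frac12$.

Summing over $j$ and $k<N$, we find that with probability tending to one,
\[
j=0,\qquad n:=k+1\in\mathcal N_\lambda,\qquad\beta>b_n-\delta .
\]
For small $\delta$, the strict inequality in Lemma \ref{Lglue} shows that only
one component has more than one point. This component has $n$ points, which
proves the theorem. \qed

\section{Two consequences}

\subsection{Negative heat capacity and inequivalence of ensembles}

Fix $\xi_1<\xi_2<\xi_*$. By Theorem \ref{T3} and \eqref{tau},
$\theta_+(\xi_1w)>\theta_-(\xi_2w)$ for all small $\eta$. So the condensed
system becomes hotter when it loses energy.

At $\ve_*$ the right derivative of $\sigma_\eta$ exceeds the left derivative.
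Thus $\sigma_\eta$ is not concave, and it cannot be recovered from the canonical
free energy by a Legendre transform.

\subsection{The lifetime of the metastable gas}

Chavanis \cite{Cha05} argued that the uncollapsed gas survives for a time
exponential in $N$. Our estimates give a lower bound of this type.

Assume the hypotheses of Theorem \ref{T2} with $0<\xi<\xi_*$. Let $x_-\in(0,1)$
solve $E(x_-)=\xi$, and put $\Delta=F_\xi(0)-F_\xi(x_-)>0$. Consider any flow
that preserves the microcanonical measure and along which the positions are
absolutely continuous with $\dot q=p$. The case of interest is Newtonian motion
with elastic collisions.

\begin{corollary}
Start from the microcanonical measure conditioned on $X<x_-$. For each
$\delta\in(0,\Delta)$, the probability that $X$ reaches $x_-$ before the time
$T=e^{N(\Delta-\delta)}$ tends to zero.
\end{corollary}

\begin{proof}
Let $A=\{|X-x_-|\leq\kappa\}$. We have
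$|\dot W_N|\leq a^{-2}\sqrt{2(\ve_N+W_N)}$. So a trajectory that reaches $x_-$
stays in $A$ for a further time of at least $c_\kappa a^2=e^{-o(N)}$. By
invariance, the unconditioned probability of reaching $x_-$ before $T$ is at
most $(T+1)e^{o(N)}\mathrm{Prob}(A)$.

By Proposition \ref{Pdil}, $\Vol(\cD_N)=e^{-o(N)}$ and $\Vol\{X\geq x_-\}$ is
exponentially small. Hence $\liminf I_N(\{X<x_-\})\geq F_\xi(0)$. For small
$\kappa$ and large $N$, \eqref{upper} now gives
$\mathrm{Prob}(A)/\mathrm{Prob}(X<x_-)\leq e^{-N(\Delta-\delta/2)}$.
\end{proof}

\section{Open questions}

\subsection{The full phase diagram}

Theorem \ref{T3} does not exclude further jumps of the temperature that are
small compared with $w$. It also gives no numerical value for $\eta_0$.
Computations with model equations of state \cite{SKS95,Cha02} suggest that the
transition disappears above a critical packing fraction. Proving this seems to
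require more information about $g$.

\subsection{The time of collapse}

We have only a lower bound on the lifetime of the gas. An upper bound would
require ergodic properties of the dynamics, which we do not address.

\appendix
\section{The binding energy of clusters}

\begin{lemma}\label{Lball}
We have $b_n\sim b\,n^{5/3}$, and this is asymptotically attained by
configurations of diameter $O(n^{1/3})$. If a sequence of $1$-separated
$n$-point configurations has binding energy $(b+o(1))n^{5/3}$, then some ball of
volume $(1+o(1))n/\sqrt2$ contains $(1-o(1))n$ of the points.
\end{lemma}

\begin{proof}
Take the $n$ points nearest to the origin in the face-centered cubic lattice
with minimal distance $1$, and scale them by $n^{-1/3}$. Their empirical measure
tends to the uniform distribution on a ball of volume $1/\sqrt2$, for which
$\cW=b$. Truncating the kernel shows that their binding energy is at least
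$(b-o(1))n^{5/3}$.

Now let $y_1,\dots,y_n$ be any $1$-separated points. Tile $\R^3$ by cubes of
side $\ell=n^{1/6}$, and put $\bar\nu=\nu(\ell)/\ell^3$, which tends to $\sqrt2$
by (K). On each cube let $f$ be the number of points in it divided by
$\nu(\ell)$. Then $0\leq f\leq1$ and $\int f=n/\bar\nu$. The density $\bar\nu f$
arises by spreading each point uniformly over its cube. So, by \eqref{count},
\[
\bar\nu^2\,\cW(f)\geq\sum_{i<j}\frac1{|y_i-y_j|+4\ell}
\geq\sum_{i<j}\frac1{|y_i-y_j|}-C\ell n^{4/3}.
\]
Let $B$ be a ball of volume $n/\bar\nu$. By (R),
\[
n^{-5/3}\sum_{i<j}\frac1{|y_i-y_j|}
\leq b+o(1)-c'\,n^{-2}\inf_y\|f-1_{B+y}\|_1^2
\]
with a constant $c'>0$. This proves the upper bound for $b_n$.

If the left side tends to $b$, then some translate of $B$ carries the mass
$(1-o(1))n$ of $\bar\nu f$. Increase its radius by $\sqrt3\,\ell=o(n^{1/3})$.
The larger ball contains every cube that meets the smaller one, and hence
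$(1-o(1))n$ points.
\end{proof}

\begin{lemma}\label{Lglue}
The supremum $b_n$ is attained, and $b_{j+k-1}>b_j+b_k$ for $j,k\geq2$.
Consequently, if $n_1,\dots,n_r\geq2$ and $\sum_i(n_i-1)=n-1$, then
$\sum_ib_{n_i}\leq b_n$, with strict inequality when $r\geq2$.
\end{lemma}

\begin{proof}
We prove attainment by induction on $n$. Placing two smaller optimal clusters
side by side shows that $b_n>b_j+b_{n-j}$ for $0<j<n$. So a maximizing sequence
cannot split into two groups whose distance diverges. Its diameter stays
bounded, and a maximizer exists.

In a maximizer, the graph of pairs at distance exactly $1$ is connected.
Otherwise one component could be translated by any small vector. The interaction
of this component with the rest is a harmonic function of the translation, away
from finitely many points. It would have a local maximum and hence be constant.
This is impossible, because it is positive and vanishes at infinity.

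For $j=k=2$ the inequality reads $3>2$. So assume $j\geq3$, and let $e_1$ be a
unit vector. Place an optimal $j$-cluster in the half-space $y\cdot e_1\leq0$,
with one point at $0$. By connectedness it has two further points, within
distances $1$ and $2$ of $0$. Place an optimal $k$-cluster in the half-space
$y\cdot e_1\geq1$, with one point at $e_1$, and delete that point. The union is
$1$-separated and has $j+k-1$ points.

Consider a remaining point of the second cluster, at distance $t\geq1$ from
$e_1$. It loses the binding energy $1/t$ and gains at least
\[
\frac1{t+1}+\frac1{t+2}+\frac1{t+3}\geq\frac{13}{12\,t}.
\]
Hence $b_{j+k-1}>b_j+b_k$. The last statement follows by iteration.
\end{proof}

\end{document}
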